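\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\begin{document}

\begin{center}
{\Large\bf Almost Every Quasi-progression Has\\[4pt] At Least Logarithmic Discrepancy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 10pt

Roth [1] proved in 1964 that every $2$-colouring of $\{0,1,\ldots,n\}$ leaves some arithmetic progression with discrepancy of order at least $n^{1/4}$, and Matou\v{s}ek and Spencer [7] later found a matching upper bound. Progressions starting at $0$ can be balanced far better, to within $O(\log n)$. Erd\H{o}s asked whether their discrepancy can even be kept bounded, and Tao [10] showed that it cannot.

We consider what happens when the common difference need not be an integer. For real $\alpha\ge 1$ and integers $0\le s\le t$, the {\em quasi-progression} $Q(\alpha;s,t)$ has the terms $\lfloor j\alpha\rfloor$, $s\le j\le t$. A {\em partial colouring} is a map $\chi$ from the non-negative integers to $\{-1,0,1\}$. The integers with $\chi(b)\ne0$ are {\em coloured}, and the density of $\chi$ is the density of the coloured integers. The discrepancy of $Q(\alpha;s,t)$ is $|\sum_{j=s}^t\chi(\lfloor j\alpha\rfloor)|$. We write $D_\alpha(n)$ for its largest value subject to $\lfloor t\alpha\rfloor\le n$.

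The purpose of this note is to give a short elementary proof of Vijay's theorem [9] on the growth of $D_\alpha(n)$ for almost every $\alpha$. The proof also raises his bound from $(\log n)^{1/4-o(1)}$ to a constant multiple of $\log n$ (Theorem 2 below).

Everything rests on one identity. Put $\theta=1/\alpha$ and $c_b=\chi(b-1)-\chi(b)$. As in [9], we call $b$ a {\em switch value} if $c_b\ne0$. Exactly $\lceil b\theta\rceil$ of the terms $\lfloor j\alpha\rfloor$, $j\ge0$, are smaller than a given integer $b\ge0$. Hence the sum of $\chi$ over the terms smaller than an integer $x$ is
\begin{equation}\label{S}
S_\theta(x)=\sum_{b=0}^{x-1}\chi(b)\bigl(\lceil (b+1)\theta\rceil-\lceil b\theta\rceil\bigr)
=\chi(x)\lceil x\theta\rceil+\sum_{b=1}^{x}c_b\lceil b\theta\rceil .
\end{equation}
The quantity $D_{1/\theta}(n)$ is the maximum of $|S_\theta(y)-S_\theta(x)|$ over $0\le x<y\le n+1$. In particular it is a step function of $\theta$, so no question of measurability will arise.

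Vijay [9] also deduced from Roth's theorem that, under any $2$-colouring, some quasi-progression in $\{0,1,\ldots,n\}$ has discrepancy at least $n^{1/6}/50$. Identity (\ref{S}) gives more in a few lines. This result is not used in the proof of Theorem 2.

\head{Theorem 1} For every colouring of $\{0,1,\ldots,n\}$ by $\pm1$, where $n\ge1$, some $\alpha>1$ satisfies $D_\alpha(n)\ge n^{1/3}/6$.

\head{Proof} Let $m=\lceil n/2\rceil$, reset $\chi$ to $0$ outside $[m,2m)$, and let $D$ be the largest discrepancy of a quasi-progression with $\alpha>1$ inside this interval. Then $S_\theta(2m)=\sum_{b=m}^{2m}c_b\lceil b\theta\rceil$ and $\sum c_b=0$. If $\theta$ is just below $1$, every integer of $[m,2m)$ is a term. So $\sigma=\sum bc_b$ satisfies $|\sigma|\le D$, and every monochromatic run has length at most $D$. Each maximal run starts at a switch value, so $[m,2m)$ contains at least $m/D$ switch values.

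For non-integral $z$ we have $\lceil z\rceil=z+\frac12+\sum_{k\ge1}\frac{\sin 2\pi kz}{\pi k}$. Thus, in $L^2(0,1)$,
$$S_\theta(2m)-\sigma\theta=\sum_{b=m}^{2m}c_b\sum_{k\ge1}\frac{\sin 2\pi kb\theta}{\pi k}.$$
The left side has absolute value at most $2D$. If $m\le b<2m$, the proper divisors of $b$ are smaller than $m$, so $\sin2\pi b\theta$ has coefficient $c_b/\pi$ on the right. Bessel's inequality gives $4D^2\ge (m/D)/(2\pi^2)$, whence $D^3\ge n/(16\pi^2)>n/6^3$. \qed

The same proof gives $D^3\ge R/(8\pi^2)$ for a partial colouring with $R$ coloured integers in $[m,2m)$.

A typical $\alpha$ can behave much better than the worst one. For $\chi(b)=(-1)^b$ and any $\epsilon>0$, a theorem of Khintchine implies that $D_\alpha(n)=O(\log n\,(\log\log n)^{1+\epsilon})$ for almost every $\alpha$ (see [8, Section 2]). In the other direction, Beck [5] proved that under any $2$-colouring, almost every $\alpha$ has $D_\alpha(n)\ge\log^*n$ infinitely often. Hochberg [6] used Roth's method of orthogonal functions to find one quasi-progression with discrepancy of order at least $(\log n)^{1/4}$. Vijay [9] extended that argument to obtain $(\log n)^{1/4-o(1)}$ infinitely often, for almost every $\alpha$ and any partial colouring of positive density. The next theorem contains these results. By the example above, it is best possible up to a factor $(\log\log n)^{1+\epsilon}$. Logarithms are natural, and $\mu$ denotes Lebesgue measure.

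\head{Theorem 2} If the partial colouring $\chi$ has upper density $\rho>0$, then almost every $\alpha\in[1,\infty)$ satisfies $D_\alpha(n)\ge(\log n)/700$ for infinitely many $n$.

\head{Proof} Suppose not. Then for some $n_0$, the set $E_0$ of $\theta\in(0,1)$ such that $D_{1/\theta}(n)<(\log n)/700$ for all $n\ge n_0$ has positive measure. By Lebesgue's density theorem, some non-empty open interval $U\subseteq(0,1)$ has $\mu(E_0\cap U)\ge0.99\,\mu(U)$. The set $E=E_0\cap U$ contradicts the following lemma. \qed

\head{Main Lemma} Let $\chi$ have upper density $\rho>0$. Let $U\subseteq(0,1)$ be an interval of length $u>0$, and let $E\subseteq U$ have measure at least $0.99u$. Then for infinitely many $n$, some $\theta\in E$ satisfies $D_{1/\theta}(n)\ge(\log n)/700$.

\medskip\noindent{\em Remark:} We show that, on average over $E$, the oscillation of $S_\theta$ grows by a constant each time the range is tripled. This scheme and the inequality behind Lemma 1 are due to Schmidt [2], who used them for sequences in the unit interval. Almost-everywhere forms of his theorem were proved by Tijdeman and Wagner [3] and by Hal\'asz [4]. The idea of exploiting isolated switches comes from [6] and [9]. What we add is to measure a range by the number of its switch values instead of its length. The gain then occurs on a fixed proportion of $U$, however sparse the switch values are, and $E$ is too large to avoid it. For this reason the random grids, orthogonal functions and equidistribution estimates of [9] are not needed.

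\head{Proof} There are arbitrarily large integers $N$ such that $[N,N+\sqrt N]$ contains at least $\rho\sqrt N/2$ coloured integers. Otherwise, tiling the large integers by such intervals would bound the upper density by $\rho/2$. Take such an $N$, and suppose that
$$D_{1/\theta}(2N)<M=\frac{\log 2N}{700}\qquad\mbox{for all }\theta\in E.$$
We shall reach a contradiction if $N$ is large. Each $o(1)$ below is bounded by a function of $N$ and $u$ alone that tends to $0$ as $N\to\infty$.

First, $[N,N+\sqrt N]$ contains at least $N^{1/3}$ switch values. If it did not, it would contain a run of at least $\rho N^{1/6}/4$ consecutive integers of the same non-zero colour. For a fixed $\theta\in E$, this run would contain at least $\theta\rho N^{1/6}/4-1>M$ consecutive terms $\lfloor j/\theta\rfloor$, contrary to our assumption.

A {\em block} is a set of consecutive switch values in $[N,N+\sqrt N]$ whose size is a power of $3$. The {\em oscillation} on a block $I$ is
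$$w_\theta(I)=\max_{x\in I}S_\theta(x)-\min_{x\in I}S_\theta(x),$$
so that $0\le w_\theta(I)\le M$ for $\theta\in E$.

Fix a block $I$ of size $L$, where $N^{1/6}\le L\le N^{1/3}$, and let $I^-,I^0,I^+$ be its first, middle and last thirds. Define the {\em gain}
$$g(\theta)=w_\theta(I)-\frac{w_\theta(I^-)+w_\theta(I^+)}2\ \ge\ 0 .$$
We compare $\theta$ with $\theta+\tau$, where $\tau=1/(4LN)$. For $b\in I$ we have $b\tau<1$, so $\lceil b(\theta+\tau)\rceil-\lceil b\theta\rceil$ is $0$ or $1$. In the second case we say that $b$ {\em jumps} at $\theta$. Call $\theta$ {\em good} if exactly one element of $I$ jumps at $\theta$, and this element lies in $I^0$.

\head{Lemma 1} If $\theta$ is good and $\theta,\theta+\tau\in U$, then $g(\theta)+g(\theta+\tau)\ge1$.

\head{Proof} Let $b\in I^0$ be the element that jumps. Every switch value between $\min I$ and $\max I$ belongs to $I$. So (\ref{S}) shows that $S_{\theta+\tau}-S_\theta$ is constant on $I^-$ and constant on $I^+$, and that the two constants differ by the non-zero integer $c_b$. Name the functions $S_\theta$ and $S_{\theta+\tau}$ as $f$ and $h$, in the order that makes $h-f$ larger on $I^+$ than on $I^-$. Then
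\begin{align*}
\max_I f-\min_I f&\ \ge\ \max_{I^-}f-\min_{I^+}f,\\
\max_I h-\min_I h&\ \ge\ \max_{I^+}h-\min_{I^-}h\ \ge\ \max_{I^+}f-\min_{I^-}f+1 .
\end{align*}
The functions $f$ and $h$ have the same oscillation on $I^-$, and the same oscillation on $I^+$. Adding the two lines therefore gives the claim. \qed

\head{Lemma 2} The good $\theta\in U$ have measure at least $(1/24-o(1))u$.

\head{Proof} The set of $\theta$ at which $b\in I$ jumps is $A_b=\bigcup_{a\in\mathbb Z}(a/b-\tau,\,a/b]$. It has period $1/b$, so every interval $V$ satisfies
\begin{equation}\label{per}
(b\,\mu(V)-1)\tau\ \le\ \mu(A_b\cap V)\ \le\ (b\,\mu(V)+1)\tau .
\end{equation}
In particular, $\mu(A_b\cap U)\ge(1-o(1))u/(4L)$.

Let $b'$ be another element of $I$, and put $d=|b-b'|\le\sqrt N$ and $\lambda=(N+\sqrt N)\tau=(1+o(1))/(4L)$. If $b$ and $b'$ both jump at $\theta$, then $\lceil b\theta\rceil-b\theta$ and $\lceil b'\theta\rceil-b'\theta$ both lie in $[0,\lambda)$, so $d\theta$ is within $\lambda$ of an integer. The $\theta\in U$ with this last property are covered by at most $du+2$ intervals of length $2\lambda/d$. Applying (\ref{per}) to each of them, we get
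$$\mu(A_b\cap A_{b'}\cap U)\le(du+2)\Bigl(\frac{2\lambda b}d+1\Bigr)\tau
\le\Bigl(u+\frac2d\Bigr)\bigl(2\lambda^2+\tau\sqrt N\bigr).$$
The last factor is $(1+o(1))/(8L^2)$, because $L\le N^{1/3}$. For fixed $b$, each value of $d$ arises from at most two $b'$, so $\sum_{b'}2/d\le4(1+\log L)=o(L)$, because $L\ge N^{1/6}$. Hence
$$\sum_{b'\in I\setminus\{b\}}\mu(A_b\cap A_{b'}\cap U)\le(1+o(1))\frac u{8L}.$$
Subtracting, we see that $b$ is the only element of $I$ to jump on a subset of $U$ of measure at least $(1-o(1))u/(8L)$. These subsets are disjoint, and there are $L/3$ choices of $b\in I^0$. \qed

We can now finish the proof of the Main Lemma. Let $G$ be the set of good $\theta$ for which both $\theta$ and $\theta+\tau$ lie in $E$. By Lemma 2, for large $N$,
$$\mu(G)\ge\Bigl(\frac1{24}-o(1)\Bigr)u-2\mu(U\setminus E)-\tau\ge\frac u{50}.$$
Since $g\ge0$, and both $G$ and $G+\tau$ are contained in $E$, Lemma 1 gives
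\begin{equation}\label{gain}
\int_E g(\theta)\,d\theta\ \ge\ \frac12\int_G\bigl(g(\theta)+g(\theta+\tau)\bigr)\,d\theta\ \ge\ \frac u{100}.
\end{equation}

Blocks of size $3^k$ exist whenever $1\le3^k\le N^{1/3}$. Let $W_k$ be the minimum of $u^{-1}\int_Ew_\theta(I)\,d\theta$ over the blocks $I$ of this size, so that $0\le W_k\le M$. By (\ref{gain}),
$$W_k\ge W_{k-1}+\frac1{100}\qquad\mbox{whenever }N^{1/6}\le3^k\le N^{1/3}.$$
This range contains at least $(\log N)/(6\log3)-1$ consecutive values of $k$. Therefore
$$\frac{\log 2N}{700}=M\ \ge\ \frac{\log N}{600\log3}-\frac1{100}.$$
As $600\log3<660$, this is false for large $N$. \qed

\bigskip
\noindent{\bf References}

\noindent 1. K. F. Roth, {\em Remark concerning integer sequences}. Acta Arithmetica 9, 1964.

\noindent 2. W. M. Schmidt, {\em Irregularities of distribution VI}. Compositio Mathematica 24, 1972; and {\em VII}. Acta Arithmetica 21, 1972.

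\noindent 3. R. Tijdeman and G. Wagner, {\em A sequence has almost nowhere small discrepancy}. Monatshefte f\"ur Mathematik 90, 1980.

\noindent 4. G. Hal\'asz, {\em On Roth's method in the theory of irregularities of point distributions}. Recent Progress in Analytic Number Theory, Vol.~2, Academic Press, 1981.

\noindent 5. J. Beck, {\em On irregularities of $\pm1$-sequences}. \"Osterreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II 195, 1986.

\noindent 6. R. Hochberg, {\em Discrepancy and Bandwidth}. Ph.D. Thesis, Rutgers University, 1994.

\noindent 7. J. Matou\v{s}ek and J. Spencer, {\em Discrepancy in arithmetic progressions}. Journal of the American Mathematical Society 9, 1996.

\noindent 8. K. O'Bryant, B. Reznick and M. Serbinowska, {\em Almost alternating sums}. American Mathematical Monthly 113, 2006. arXiv:math/0308087.

\noindent 9. S. Vijay, {\em On the discrepancy of quasi-progressions}. Electronic Journal of Combinatorics 15, \#R104, 2008. arXiv:math/0604511.

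\noindent 10. T. Tao, {\em The Erd\H{o}s discrepancy problem}. Discrete Analysis 2016:1.

\end{document}
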